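\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newenvironment{announce}[1]{\par\medskip\noindent\textbf{Theorem~\ref{#1}.}\ \itshape}{\par\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cell}[1]{\langle #1\rangle}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\cH}{\check H}
\DeclareMathOperator{\Int}{int}

\title[Self-affine manifolds: a short proof]{A short proof of the Conner--Thuswaldner criterion for self-affine manifolds}
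\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Conner and Thuswaldner determine the topology of a self-affine tile in $\R^3$ by comparing it with a simpler tile, called a monotone model. Their main result says that a tile with connected interior has the same boundary surface as any semi-contractible monotone model, and hence is a 3-manifold if its boundary is 1-LCC. This paper gives a short proof. One formula for the point preimages of the quotient map replaces their theory of walks, and the simple connectedness of punctured 3-space replaces their arguments from duality and continuum theory.

They also state the converse, that every such self-affine 3-manifold has a monotone model. This is shown to be false for an explicit tame ball, and a corrected equivalence is proved. Finally, the hypothesis that the interior is connected is shown to be automatic when the model is bounded by a connected surface.
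\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A self-affine tile is specified by a matrix and a finite set of integer vectors, but these data say little at first sight about its topology. In the plane the Jordan curve theorem is available and there are good criteria for a tile to be a disk (see {\it e.g.}~\cite{BW}). In 3-space one has to show first that the boundary is a surface, and then that this surface is not wildly embedded.

The problem goes back to Gelbrich~\cite{Gelbrich}. Conner and Thuswaldner~\cite{CT} gave a general criterion and used it to prove that Gelbrich's example is a ball. Particular families have been treated by other methods. Kamae, Luo and Tan~\cite{KLT} and Deng, Liu and Ngai~\cite{DLN,DLN2} show that certain tiles with diagonal or triangular matrices are balls. Thuswaldner and Zhang~\cite{TZ,TZ2} apply Bing's theory of partitionings to tiles with collinear digits and 14 neighbors. We know of no proof of the general criterion other than the original one. The purpose of this paper is to give a simpler one.

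\subsection{Tiles and their cells}
We use the terminology of~\cite{CT}, and quote statements from that paper by their numbers in the arXiv version.

\begin{definition}[Self-affine tile]
A \emph{$\Z^n$-tile} is a compact set $M\subset\R^n$, equal to the closure of its interior and with boundary of measure zero, whose $\Z^n$-translates cover $\R^n$ and have disjoint interiors. Its \emph{cells} are the sets
\[
\cell{S}_M=\bigcap_{s\in S}(M+s)\qquad(\emptyset\ne S\subset\Z^n).
\]
Suppose that all eigenvalues of the $n\times n$ integer matrix $A$ have modulus greater than one, and that $\D\ni 0$ is a complete residue system of $\Z^n$ modulo $A\Z^n$. By~\cite{Hutchinson}, exactly one nonempty compact set $T=T(A,\D)$ satisfies $AT=T+\D$. If it is a $\Z^n$-tile, it is called a \emph{self-affine $\Z^n$-tile}.
\end{definition}

Throughout, a \emph{continuum} is a nonempty compact connected set, a \emph{closed surface} is a compact 2-manifold without boundary, and a 3-manifold may have boundary.

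\subsection{The recognition and characterization theorems}
A \emph{monotone model} of $T$ is a $\Z^n$-tile $M$, in practice a polyhedron, that subdivides like $T$, has the same pattern of nonempty cells, and has connected cells (Definition~\ref{def:model}). It comes with a quotient map $Q\colon M\to T$. It is \emph{semi-contractible} if no point preimage of $Q|_{\partial M}$ wraps around a handle of $\partial M$ (Definition~\ref{def:semi}). The central result of~\cite{CT} (Theorems~5.21 and~5.23 there) is the following.

\begin{announce}{thm:surface}
Suppose that the self-affine $\Z^3$-tile $T$ has connected interior and has a semi-contractible monotone model $M$ bounded by a closed surface. Then $\partial T\cong\partial M$, and every point preimage of $Q|_{\partial M}$ has path connected complement in $\partial M$. If $\partial M$ is a sphere, semi-contractibility need not be assumed.
\end{announce}

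From this, Conner and Thuswaldner derive their characterization theorem \cite[Theorem~7.5]{CT}. It asserts that a tile with connected interior and 1-LCC boundary is a 3-manifold exactly when it has a model as above. Their proof addresses one implication, that a model makes $T$ a manifold, and we prove this implication in full. The other implication is false as stated: Theorem~\ref{thm:example} exhibits a tame self-affine ball with no monotone model. The obstruction is a disconnected cell, and it is the only obstruction.

\begin{announce}{thm:char}
Suppose that the self-affine $\Z^3$-tile $T$ has connected interior and 1-LCC boundary. Then $T$ has a semi-contractible monotone model bounded by a closed surface if and only if $T$ is a 3-manifold and all its cells are connected.
\end{announce}

We also show that the connectedness of $\Int T$, which is verified separately for the examples in \cite[Section~8]{CT}, follows from the other hypotheses of Theorem~\ref{thm:surface} as soon as $\partial M$ is connected (Theorem~\ref{thm:interior}).

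\subsection{Comparison with the original proof}
The map $Q$ and the overall plan are those of~\cite{CT}. One shows that $Q|_{\partial M}$ has connected point preimages and that $\partial T$ has no separating point. The classical theorem of Moore, Roberts and Steenrod then identifies $\partial T$, and Bing's taming theorem makes $T$ a manifold. These two theorems are used here exactly where they are used in~\cite{CT}. The simplification is in the two steps that precede them.

For the first step, \cite[Sections~2--4]{CT} develops approximating models and their Hausdorff limits, a subdivision operator, set equations for all cells, and inverse limits of walks. A point preimage is then a possibly infinite union of limit sets of walks. We instead treat all tiles containing $A^kx$ at once, and write the preimage of $x$ as a single decreasing intersection of finite unions of cells (Proposition~\ref{prop:fiber}). The cells at each stage have a point in common, so connectedness is immediate.

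For the second step and its transfer to $\partial M$, \cite[Section~5]{CT} uses irreducible separators, Alexander duality, \v Cech cohomology, and theorems on cuts and simple closed curves in locally connected continua. We only need that $\R^3\setminus\{x\}$ is simply connected (Lemma~\ref{lem:nocut}). No result of~\cite{CT} is assumed.

\subsection{Outline of the paper}
Section~\ref{sec:models} constructs $Q$ and computes its point preimages. Section~\ref{sec:manifolds} completes the proofs of Theorems~\ref{thm:surface} and~\ref{thm:char}. The remaining two sections are complements and are not used in these proofs. Section~\ref{sec:example} contains the counterexample, and Section~\ref{sec:interior} removes the hypothesis on the interior.

\section{Models and the canonical quotient map}\label{sec:models}

In this section $T=T(A,\D)$ is a self-affine $\Z^n$-tile of any dimension.

\subsection{Models}
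For a $\Z^n$-tile $M$ put $M'=M+(\Z^n\setminus\{0\})$. This set is closed and contains $\R^n\setminus M$. The interiors of the tiles composing it are dense in it and miss $M$. Hence
\begin{equation}\label{eq:boundary}
M'=\overline{\R^n\setminus M}\qquad\text{and}\qquad\partial M=M\cap M'.
\end{equation}

\begin{definition}[Model, monotone model]\label{def:model}
A \emph{model} of $T$ consists of a $\Z^n$-tile $M$ and a homeomorphism $F$ of $\R^n$ with $F(0)=0$ and
\[
F(M)=M+\D,\qquad F(y+z)=F(y)+Az\quad(y\in\R^n,\ z\in\Z^n).
\]
It is \emph{monotone} if every cell $\cell{S}_M$ is connected, and is empty exactly when $\cell{S}_T$ is empty.
\end{definition}

The \emph{canonical quotient map} $Q$ of a model is given by the next lemma ({\it cf.}~\cite[Section~2.2]{CT}). It is an instance of the semiconjugacy, familiar from the work of Franks~\cite{Franks}, between a torus map and its linear part.

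\begin{lemma}\label{lem:Q}
The homeomorphisms $q_k=A^{-k}F^k$ converge uniformly on $\R^n$ to a continuous map $Q$. It satisfies $QF=AQ$ and $Q(M+s)=T+s$ for all $s\in\Z^n$.
\end{lemma}

\begin{proof}
The map $A^{-1}F-\mathrm{id}$ is continuous and $\Z^n$-periodic, hence bounded. Since
\[
q_{k+1}-q_k=A^{-k}(A^{-1}F-\mathrm{id})F^k\qquad\text{and}\qquad\sum_k\|A^{-k}\|<\infty,
\]
the convergence is uniform. The identities $q_kF=Aq_{k+1}$ and $q_k(y+s)=q_k(y)+s$ pass to the limit. Therefore $AQ(M)=Q(M+\D)=Q(M)+\D$, and $Q(M)=T$ by the uniqueness of $T$.
\end{proof}

\subsection{Point preimages}
For $J\subset\Z^n$ put $J_0=J$ and $J_{k+1}=AJ_k+\D$, so that
\[
F^k(M+J)=M+J_k\qquad\text{and}\qquad A^k(T+J)=T+J_k.
\]
Fix $x\in\R^n$ and define
\[
S_k=\{s\in\Z^n\mid A^kx\in T+s\},\qquad N_k(J)=F^{-k}\bigl(M+(J_k\cap S_k)\bigr).
\]
The set $S_k$ is finite and nonempty, and $N_k(J)$ is compact.

\begin{proposition}\label{prop:fiber}
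Let $(M,F)$ be a model of $T$.
\begin{itemize}
\item[(i)] For every $J\subset\Z^n$ the sets $N_k(J)$ decrease, and
\[
Q^{-1}(x)\cap(M+J)=\bigcap_{k\ge0}N_k(J).
\]
\item[(ii)] Let the model be monotone, and let $\J$ be a finite nonempty family of subsets of $\Z^n$ with $x\in\bigcap_{J\in\J}(T+J)$. Then $Q^{-1}(x)\cap\bigcap_{J\in\J}(M+J)$ is a continuum.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Let $s\in J_{k+1}\cap S_{k+1}$, and write $s=At+d$ with $t\in J_k$ and $d\in\D$. The inclusion $T+s\subset A(T+t)$ gives $t\in S_k$. The inclusion $M+s\subset F(M+t)$ then gives $F^{-(k+1)}(M+s)\subset N_k(J)$. So the sets decrease.

If $y\in M+J$ and $Qy=x$, then $F^ky\in M+s$ for some $s\in J_k$. Applying $Q$ gives $A^kx\in T+s$, so $s\in S_k$ and $y\in N_k(J)$. Conversely, let $y$ lie in every $N_k(J)$. Then $y\in M+J$, and for every $k$ the points $A^kQy=QF^ky$ and $A^kx$ lie in a common translate of $T$. Thus $|Qy-x|\le\|A^{-k}\|\operatorname{diam}T$, which tends to $0$.

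(ii) Put $Z_k=\bigcap_{J\in\J}\bigl(M+(J_k\cap S_k)\bigr)$. Each $J_k\cap S_k$ is nonempty, since $A^kx\in T+J_k$. By the distributive law, $Z_k$ is a union of finitely many, and at least one, cells $\cell{S}_M$ with $S\subset S_k$. These cells are connected. They all contain $\cell{S_k}_M$, which is nonempty because $A^kx\in\cell{S_k}_T$. So $Z_k$ is a continuum. By (i), the set in question is the intersection of the decreasing sequence of continua $F^{-k}(Z_k)$, and is therefore a continuum.
\end{proof}

This recovers parts (i) and (iii) of \cite[Theorem~4.4]{CT}.

\begin{corollary}\label{cor:monotone}
For a monotone model, $Q$ restricts to surjections $\partial M\to\partial T$ and $\cell{S}_M\to\cell{S}_T$ with connected point preimages. In particular, all cells of $T$ are connected.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:Q}, $Q$ maps $\bigcap_{J\in\J}(M+J)$ into $\bigcap_{J\in\J}(T+J)$. By Proposition~\ref{prop:fiber}~(ii) it does so surjectively and with connected point preimages. For the boundary take $\J=\{\{0\},\Z^n\setminus\{0\}\}$ and use \eqref{eq:boundary}. For a cell take $\J=\{\{s\}\mid s\in S\}$; if $S$ is infinite, both cells are empty.
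\end{proof}

\section{Self-affine $\Z^3$-tiles that are manifolds}\label{sec:manifolds}

We first state the two classical theorems that we need and show that $\partial T$ has no separating point. The main results then follow in a few lines.

\subsection{Topological preliminaries}

\begin{proposition}[{Moore~\cite{Moore}, Roberts and Steenrod~\cite[Theorem~1]{RS}}]\label{prop:moore}
Let $f$ be a continuous map of a connected closed surface $\Sigma$ onto a metric space $Y$. If every point preimage of $f$ is a continuum that lies in an open disk of $\Sigma$ and has connected complement in $\Sigma$, then $Y\cong\Sigma$.
\end{proposition}

\begin{remark}\label{rem:disk}
A continuum $C\subset\Sigma$ lies in an open disk as soon as it has a neighborhood $V$ whose inclusion in $\Sigma$ is null-homotopic. Indeed, choose a compact connected subsurface $N\subset V$ with $C$ in its interior. Each boundary curve of $N$ is null-homotopic and so bounds a disk \cite[Theorem~1.7]{Epstein}. If one of these disks contains $N$, we are done. Otherwise $\Sigma$ is $N$ with disks attached, so the trivial map $\pi_1(N)\to\pi_1(\Sigma)$ is onto and $\Sigma$ is a sphere. As a sphere is not contractible, $C$ lies in the complement of a point.
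\end{remark}

A closed set $X\subset\R^3$ is \emph{1-LCC} if every neighborhood $U$ in $\R^3$ of a point $x\in X$ contains a neighborhood $V$ of $x$ such that all loops in $V\setminus X$ are null-homotopic in $U\setminus X$.\footnote{In \cite[Definition~7.1]{CT} the point $x$ is taken outside $X$. This is evidently a misprint, since the condition would then be vacuous.}

\begin{proposition}[Bing~\cite{Bing}]\label{prop:bing}
A 1-LCC closed surface $\Sigma\subset\R^3$ is tame. In particular, each of its points has an open neighborhood $U$ with $(U,U\cap\Sigma)\cong(\R^3,\R^2)$.
\end{proposition}

The next lemma is the case $n=3$ of \cite[Proposition~5.16]{CT}. The first paragraph of its proof follows \cite[Lemmas~5.9 and~5.10]{CT}. The second is the classical proof that a simply connected space is unicoherent, by Eilenberg's method of maps to the circle~\cite{Eilenberg}, applied to $\R^3\setminus\{x\}$.

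\begin{lemma}\label{lem:nocut}
If a $\Z^3$-tile $T$ has connected interior, then $\partial T$ is connected, and so is $\partial T\setminus\{x\}$ for every $x\in\partial T$.
\end{lemma}

\begin{proof}
First, $\R^3\setminus T$ is connected. Otherwise it has a bounded component $U$. This component meets, and therefore contains, the connected set $\Int(T+s)$ for some $s\in\Z^3\setminus\{0\}$. The linear form $\ell(y)=y\cdot s$ attains its maximum over $\overline U$ on $\partial U\subset T$. Hence $\max_{T+s}\ell\le\max_T\ell$, which is absurd.

Now let $X$ be $\R^3$ or $\R^3\setminus\{x\}$. It is covered by the relatively closed sets $P_+=T\cap X$ and $P_-=T'\cap X$. These are connected, since they have the connected dense subsets $\Int T$ and $\R^3\setminus T$. Suppose that $P_+\cap P_-=\partial T\cap X$ is disconnected. By Urysohn's lemma, some continuous $h\colon X\to[0,1]$ maps it onto $\{0,1\}$. The maps $e^{\pm\pi ih}$ on $P_\pm$ agree on $P_+\cap P_-$, so together they define a continuous map from $X$ to the circle. As $X$ is simply connected, this map equals $e^{\pi i\theta}$ for a continuous $\theta\colon X\to\R$. On $P_\pm$ the function $\theta\mp h$ takes values in $2\Z$ and is therefore constant. Subtracting, we find that $h$ is constant on $P_+\cap P_-$, a contradiction.
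\end{proof}

\subsection{The recognition theorem}

\begin{definition}[Semi-contractible model]\label{def:semi}
A monotone model $M$ bounded by a closed surface is \emph{semi-contractible} if every point preimage of $Q|_{\partial M}$ has a neighborhood in $\partial M$ whose inclusion in $\partial M$ is null-homotopic.
\end{definition}

\begin{theorem}\label{thm:surface}
Suppose that the self-affine $\Z^3$-tile $T$ has connected interior and has a semi-contractible monotone model $M$ bounded by a closed surface. Then $\partial T\cong\partial M$, and every point preimage of $Q|_{\partial M}$ has path connected complement in $\partial M$. If $\partial M$ is a sphere, semi-contractibility need not be assumed.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:monotone}, $f=Q|_{\partial M}$ maps $\partial M$ onto $\partial T$ with connected point preimages. It follows that $f^{-1}(Y)$ is connected for every connected $Y\subset\partial T$. Indeed, a partition of $f^{-1}(Y)$ into two relatively closed sets cannot split a point preimage. Since $f$ is a closed map, it induces a partition of $Y$ into two relatively closed sets.

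By Lemma~\ref{lem:nocut}, then, $\partial M$ is connected and so is $\partial M\setminus f^{-1}(x)$ for every $x\in\partial T$. The latter set is open in a surface, hence path connected. By Remark~\ref{rem:disk}, each $f^{-1}(x)$ lies in an open disk, and Proposition~\ref{prop:moore} gives $\partial T\cong\partial M$.

Finally, $\partial T$ is not a single point, so each $f^{-1}(x)$ is a proper closed subset of $\partial M$. If $\partial M$ is a sphere, this makes the model semi-contractible.
\end{proof}

\subsection{The characterization theorem}

\begin{theorem}\label{thm:char}
Suppose that the self-affine $\Z^3$-tile $T$ has connected interior and 1-LCC boundary. Then $T$ has a semi-contractible monotone model bounded by a closed surface if and only if $T$ is a 3-manifold and all its cells are connected.
\end{theorem}

\begin{proof}
Suppose that there is such a model. The cells of $T$ are connected by Corollary~\ref{cor:monotone}, and $\partial T$ is a closed surface by Theorem~\ref{thm:surface}. Around a point of $\partial T$ take a chart $U$ as in Proposition~\ref{prop:bing}. Each of the two open half-spaces of $U\setminus\partial T$ lies in $\Int T$ or in $\R^3\setminus T$. Both cases occur, because $T$ is the closure of its interior. So $T\cap U$ is a closed half-space, and $T$ is a 3-manifold.

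Conversely, let $T$ be a 3-manifold with connected cells. By invariance of domain, $\partial T$ is its manifold boundary, hence a closed surface. The pair $(T,A)$ is a monotone model of $T$. It is semi-contractible because its quotient map is the identity.
\end{proof}

\begin{remark}
In showing that $T$ is a manifold, monotonicity was used only to know that $Q$ maps $\partial M$ onto $\partial T$ with connected point preimages. The model $(T,A)$ always has this property. So the wording of \cite[Theorem~7.5]{CT} also becomes correct if this weaker property is taken as the definition of a monotone model.
\end{remark}

\section{A self-affine ball without a monotone model}\label{sec:example}

We now show that the condition on the cells cannot be omitted from Theorem~\ref{thm:char}. The digit set of our example consists of vertically shifted columns, as in \cite{DL,KLT}. Define $c(i,j)$ by the table
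\[
\begin{array}{c|ccc}
c(i,j)&i=0&i=1&i=2\\ \hline
j=0&0&2&4\\
j=1&2&3&5\\
j=2&3&5&7
\end{array}
\]
and put
\[
A=\operatorname{diag}(3,3,5),\qquad
\D=\{(i,j,c(i,j)+l)\mid 0\le i,j\le2,\ 0\le l\le4\}.
\]
Then $\D$ is a complete residue system modulo $A\Z^3$ and contains $0$.

\begin{theorem}\label{thm:example}
The set $T=T(A,\D)$ is a self-affine $\Z^3$-tile, and a homeomorphism of $\R^3$ maps $[0,1]^3$ onto $T$. The cell $T\cap(T+(1,0,2))$ is disconnected. Thus $T$ is a 3-manifold with connected interior and 1-LCC boundary that has no monotone model.
\end{theorem}

\begin{proof}
\emph{The vertical sections.} For sequences $\bi,\bj\in\{0,1,2\}^{\mathbb N}$ put
\[
\xi(\bi)=\sum_{k\ge1}i_k3^{-k},\qquad\varphi(\bi,\bj)=\sum_{k\ge1}c(i_k,j_k)5^{-k}.
\]
Since $T=\{\sum_{k\ge1}A^{-k}d_k\mid d_k\in\D\}$, it is the union of the vertical segments
\[
\{(\xi(\bi),\xi(\bj))\}\times[\varphi(\bi,\bj),\varphi(\bi,\bj)+1].
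\]
Along each row and column of the table the entries increase in steps of $1$ or $2$, and by at most $4$ in total. So if $\bi$ precedes $\bi'$ lexicographically, with first difference in place $k$, then
\[
\varphi(\bi',\bj)-\varphi(\bi,\bj)\ge5^{-k}-4\sum_{m>k}5^{-m}=0.
\]
If moreover $\xi(\bi)=\xi(\bi')$, then $i'_k=i_k+1$ and $(i_m,i'_m)=(2,0)$ for $m>k$, so this difference is at most $2/5$. The same holds in the second variable. For $u\in[0,1]^2$ let $\varphi_-(u)$ and $\varphi_+(u)$ be the least and greatest values of $\varphi$ on the ternary expansions of $u$. Then $\varphi_+-\varphi_-\le4/5$, and so
\[
T=\{(u,z)\mid u\in[0,1]^2,\ \varphi_-(u)\le z\le\varphi_+(u)+1\}.
\]
As $T$ is compact, $\varphi_-$ is lower and $\varphi_+$ is upper semicontinuous.

\smallskip
\emph{$T$ is a tame ball.} For $t\in\R$ let $\Phi_t\colon\R^2\to\R^2$ act on each coordinate by $v\mapsto v^{e^t}$ on $[0,1]$ and by the identity elsewhere. Then $H(u,t)=(\Phi_tu,t)$ is a homeomorphism of $\R^3$. Let $u\in[0,1]^2$. As $t$ increases, each coordinate of $\Phi_tu$ either decreases strictly or stays at $0$ or $1$, where the ternary expansion is unique. The monotonicity of $\varphi$ therefore gives
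\begin{equation}\label{eq:flow}
\varphi_+(\Phi_{t'}u)\le\varphi_-(\Phi_tu)\qquad(t<t').
\end{equation}
For $\lambda\in\{0,1\}$ consider the following two closed sets, which cover $[0,1]^2\times\R$:
\[
E^+_\lambda=\{(u,t)\mid t-\lambda\ge\varphi_-(\Phi_tu)\},\qquad
E^-_\lambda=\{(u,t)\mid t-\lambda\le\varphi_+(\Phi_tu)\}.
\]
By \eqref{eq:flow} and the boundedness of $\varphi$, they meet the line $\{u\}\times\R$ in an upward and a downward ray that have exactly one point $(u,a_\lambda(u))$ in common. The function $a_\lambda$ is continuous, because its graph $E^+_\lambda\cap E^-_\lambda$ is compact. Since $\varphi_+-\varphi_-<1$, the sets $E^-_0$ and $E^+_1$ are disjoint, which means that $a_0<a_1$. Moreover,
\[
H^{-1}(T)=E^+_0\cap E^-_1=\{(u,t)\mid u\in[0,1]^2,\ a_0(u)\le t\le a_1(u)\}.
\]
Extend $a_0$ and $a_1$ to $\R^2$ by composing them with a retraction onto the square. Then
\[
(u,z)\mapsto H\bigl(u,(1-z)a_0(u)+za_1(u)\bigr)
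\]
is a homeomorphism of $\R^3$ that maps $[0,1]^3$ onto $T$.

\smallskip
\emph{$T$ is a $\Z^3$-tile.} For almost every $u\in[0,1]^2$ the ternary expansion is unique, and the section of $T$ over $u$ is an interval of length one. So almost every point of $\R^3$ lies in exactly one $\Z^3$-translate of $T$. The union of the translates is closed, hence equal to $\R^3$, and their interiors are disjoint. Every point of $\partial T$ lies in a second translate, so $\partial T$ has measure zero. Being a tame ball, $T$ is the closure of its interior.

\smallskip
\emph{The disconnected cell.} For $i,j\in\{0,1,2\}$ the point $(i/2,j/2)$ has only the constant expansion, so the section of $T$ over it is $c(i,j)/4+[0,1]$. Over $(1,j/2)$, therefore, the section of $T$ ends at height $c(2,j)/4+1$, and that of $T+(1,0,2)$ begins at height $c(0,j)/4+2$. Now $c(2,j)-c(0,j)$ equals $4,3,4$ for $j=0,1,2$. So the two sections touch for $j=0,2$ and are disjoint for $j=1$. The cell $T\cap(T+(1,0,2))$ lies in the plane where the first coordinate is $1$. Its second coordinate thus takes the values $0$ and $1$ but not $1/2$, and the cell is disconnected. By Corollary~\ref{cor:monotone}, $T$ has no monotone model.
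\end{proof}

\section{Connectedness of the interior}\label{sec:interior}

Proposition~\ref{prop:fiber} also yields a stronger form of Theorem~\ref{thm:surface}, at the price of a little algebraic topology. We write $\cH^*$ for \v Cech cohomology with coefficients in $\Z/2$. We use the Mayer--Vietoris sequence for a union of two compact sets, and continuity: a class on a decreasing intersection of compact sets extends to one of these sets. We also use the duality $\cH^1(C)\cong H_1(\Sigma,\Sigma\setminus C;\Z/2)$ for a compact subset $C$ of a closed surface $\Sigma$. For these facts see \cite[Chapter~VIII]{Dold}.

\begin{theorem}\label{thm:interior}
Suppose that the self-affine $\Z^3$-tile $T$ has a semi-contractible monotone model $M$ bounded by a connected closed surface. Then $\partial T\cong\partial M$ and $\Int T$ is connected. In particular, if $T$ has a monotone model bounded by a sphere, then $\partial T$ is a sphere.
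\end{theorem}

\begin{proof}
Let $x\in\R^3$ and $K=Q^{-1}(x)$. Preimages of compact sets under $Q$ are compact, since $Q-\mathrm{id}$ is bounded. We show in three steps that $\cH^1(K\cap\partial M)=0$.

\smallskip
\emph{Step 1.} Let $B_r$ be the closed ball of radius $r$ about $x$. If $\sup|Q-q_k|\le\varepsilon$, then
\[
K\subset q_k^{-1}(B_\varepsilon)\subset Q^{-1}(B_{2\varepsilon}).
\]
The set in the middle is a topological ball, and the sets on the right decrease to $K$ as $\varepsilon\to0$. By continuity, $\cH^1(K)=\cH^2(K)=0$. By \eqref{eq:boundary} and Mayer--Vietoris, restriction thus gives an isomorphism
\begin{equation}\label{eq:MV}
\cH^1(K\cap M)\oplus\cH^1(K\cap M')\longrightarrow\cH^1(K\cap\partial M).
\end{equation}

\smallskip
\emph{Step 2.} By semi-contractibility, every class in $\cH^1(M)$ vanishes on $K\cap\partial M$. Since \eqref{eq:MV} is injective, it vanishes on $K\cap M$. This holds for every point preimage $K$ of $Q$, and the homeomorphisms $y\mapsto F^ky-s$ permute these preimages. Hence, for all $k\ge0$ and $s\in\Z^3$, every class in $\cH^1(F^{-k}(M+s))$ vanishes on $K\cap F^{-k}(M+s)$.

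\smallskip
\emph{Step 3.} Let $J\subset\Z^3$ and $\alpha\in\cH^1(K\cap(M+J))$. By Proposition~\ref{prop:fiber}~(i) and continuity, $\alpha$ extends to $N_k(J)$ for some $k$. Write $J_k\cap S_k=\{s_1,\dots,s_m\}$ and $K_i=K\cap F^{-k}(M+s_i)$. The union of the $K_i$ is $K\cap(M+J)$, and $\alpha$ vanishes on each $K_i$ by Step~2. Proposition~\ref{prop:fiber}~(ii), applied to the point $A^kx$, shows that every intersection of some of the $K_i$ is a continuum. So for $2\le i\le m$ the set $(K_1\cup\dots\cup K_{i-1})\cap K_i$ is a union of continua with a common point, and is itself a continuum. By Mayer--Vietoris and induction, $\alpha$ vanishes on $K_1\cup\dots\cup K_i$ for all $i$. Thus $\cH^1(K\cap(M+J))=0$. Taking $J=\{0\}$ and $J=\Z^3\setminus\{0\}$, we obtain $\cH^1(K\cap\partial M)=0$ from \eqref{eq:MV}.

\smallskip
By duality, $H_1(\partial M,\partial M\setminus K;\Z/2)=0$. So $H_0(\partial M\setminus K;\Z/2)$ injects into $H_0(\partial M;\Z/2)$, and $\partial M\setminus K$ is connected. Corollary~\ref{cor:monotone}, Remark~\ref{rem:disk} and Proposition~\ref{prop:moore} now give $\partial T\cong\partial M$. By the Jordan--Brouwer theorem, $\R^3\setminus\partial T$ has exactly two components, and these must be $\Int T$ and $\R^3\setminus T$. For the last assertion, recall from the proof of Theorem~\ref{thm:surface} that a monotone model bounded by a sphere is semi-contractible.
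\end{proof}

\end{document}
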